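# Non-intersecting bridges and the initial-to-final problem for one-dimensional diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The initial-to-final inverse problem asks whether an evolution equation is determined by the map sending its initial states to its final states. Uniqueness is known for time-dependent potentials added to a fixed Laplacian.

We solve the problem for the principal coefficient in one space dimension, with no regularity assumption and no asymptotic condition at infinity. A measurable, uniformly elliptic coefficient $a(t,x)$ in $\partial_tu=\partial_x(a\,\partial_xu)$ is determined up to a change of clock. The same holds for a measurable local volatility.

Both results follow from a rigidity theorem. A family of transition kernels with two-sided Gaussian bounds is determined, up to coordinates and gauge, by its kernel between a single pair of times, even when this kernel is only known on a quadrant. The intermediate times are read off from non-intersecting bridges whose endpoints go to $-\infty$.

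## 1 Introduction

Let $a$ be a measurable function on $[0,1]\times\mathbb R$, bounded above and away from zero, and consider
$$\partial_tu=\partial_x\big(a(t,x)\,\partial_xu\big).\tag{1.1}$$
The initial-to-final map $U_a$ sends $u(0,\cdot)\in L^2(\mathbb R)$ to $u(1,\cdot)$. It cannot detect a change of clock: if $\varphi$ is an increasing bi-Lipschitz bijection of $[0,1]$, the coefficient $\varphi'(t)a(\varphi(t),x)$ gives the same map. We ask whether anything else is lost.

In probabilistic terms, one observes the law of $X_1$ given $X_0$ for a time-inhomogeneous diffusion $X$, and wants the law of the whole path. The data and the unknown are both functions of two variables, so the problem is not overdetermined.

**On the analytic side:** Caro and Ruiz [CR] formulated the initial-to-final problem for the Schrödinger equation. They recovered time-dependent potentials with super-exponential decay in dimension at least two. Alberola, Aroua and Caro [AAC] obtained the corresponding result for the heat operator. On the line, decaying potentials are the subject of inverse scattering for the heat operator [Wi]. In all these works the principal part is known. Smooth time-dependent principal parts have been studied from lateral boundary data, in dimension at least two [Fe].

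To our knowledge, no uniqueness theorem was available for (1.1) with measurable $a(t,x)$. Its elliptic counterpart is the theorem of Astala and Päivärinta on measurable planar conductivities [AP].

**On the probabilistic side:** Dupire's formula [Du] recovers a volatility from the marginals at all times. With a single time, the literature concerns the construction of a time-homogeneous diffusion having a given marginal, see [EHJT]. Our question is the uniqueness half of the inhomogeneous embedding problem. For finite birth and death chains, Frydman and Singer [FS] settled existence in terms of total positivity. Uniqueness fails in discrete space: on $\mathbb Z$, one can run a Poisson process to the right and then one to the left, or do the opposite.

**Non-intersecting paths:** By the Karlin–McGregor formula [KM], the data determine the probability that a bridge avoids a system of non-intersecting bridges. We use this system as an obstacle.

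The idea of forming a slit out of many disjoint paths, and probing it with one more path, appears in the work of Dauvergne and Virág on the directed landscape [DV]. We also use resampling and monotonicity in the manner of Corwin and Hammond [CH]. Here the medium is deterministic and has no symmetry or exact formula. Our task is to produce the slit from Gaussian bounds alone, and to place it at any prescribed point.

**Results:**

- A family of kernels with Gaussian bounds is determined by its end-to-end kernel, up to coordinates and gauge. Sources and receivers on a half-line suffice (Theorem 3.1).
- The map $U_a$ determines $a$ up to a change of clock (Theorem 3.2). The same is true for the volatility of a driftless diffusion (Corollary 3.3).
- The laws of the bridges at intermediate times are limits of ratios of minors of the data (Theorem 3.5).

## 2 Preliminaries

### 2.1 Aronson kernels and their bridges

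**Definition 2.1.** An *Aronson kernel* is a continuous function $p_{s,t}(x,y)$ of $0\le s<t\le1$ and $x,y\in\mathbb R$ which satisfies the Chapman–Kolmogorov equation and, for some $\Lambda\ge1$,
$$\frac{\Lambda^{-1}}{\sqrt{t-s}}\,e^{-\Lambda\frac{(x-y)^2}{t-s}}\le p_{s,t}(x,y)\le\frac{\Lambda}{\sqrt{t-s}}\,e^{-\frac{(x-y)^2}{\Lambda(t-s)}}.\tag{2.1}$$

We do not require total mass one. The class is stable under time reversal, and under restriction to a subinterval followed by a rescaling of time. By the theorems of Nash and Aronson [Ar], the fundamental solution of (1.1) is an Aronson kernel, and it has integral one in each space variable. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\Lambda$.

The *bridge* from $(s,x)$ to $(t,y)$ has finite-dimensional densities
$$p_{s,u_1}(x,z_1)\cdots p_{u_n,t}(z_n,y)/p_{s,t}(x,y).$$
For fixed $t$, the mass $\mu(u,z)=\int p_{u,t}(z,y)\,dy$ lies between $c$ and $C$. Hence $p_{u,u'}(z,z')\mu(u',z')/\mu(u,z)$, for $u<u'<t$, is a Feller transition density with two-sided Gaussian bounds. It defines a continuous strong Markov process, the *free process*. On the first half of $[s,t]$, the density of the bridge with respect to the free process is at most
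$$C\exp\big(C(x-y)^2/(t-s)\big).\tag{2.2}$$
Together with time reversal, this shows that bridges are continuous.

If the free process reaches distance $\rho$ from $x$ before time $u$, then at time $u$ it is at distance at least $\rho/2$ from either $x$ or the exit point. The strong Markov property and (2.2) therefore give, for the bridge and $s<u\le(s+t)/2$,
$$\mathbb P\Big(\sup_{[s,u]}|X-x|\ge\rho\Big)\le C\exp\Big(C\frac{(x-y)^2}{t-s}-c\frac{\rho^2}{u-s}\Big).\tag{2.3}$$

**Lemma 2.2 (Tubes).** There is $A=A(\Lambda)\ge1$ with the following property. Cut $[s,t]$ into $M$ consecutive pieces of lengths $h_i$, with $1/2\le h_{i+1}/h_i\le2$. Let $z$ be continuous, with oscillation at most $\sqrt{h_i}$ on the $i$-th piece. Then, with probability at least $e^{-CM}$, the bridge from $(s,z(s))$ to $(t,z(t))$ satisfies $|X-z|\le A\sqrt{h_i}$ on the $i$-th piece for every $i$.

*Proof.* Require $|X-z|\le\sqrt{h_i}$ at the right end of the $i$-th piece, for $i<M$. The increment over the $i$-th piece is then at most $4\sqrt{h_i}$, so the corresponding factor $p$ is at least $ch_i^{-1/2}$. This event has probability at least $c^Mh_M^{-1/2}/p_{s,t}(z(s),z(t))\ge c^M/\Lambda$.

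Given the values at the division points, the pieces are independent bridges. If $A$ is large, each stays in its tube with probability at least $1/2$, by (2.3) and its time reversal. ∎

With equal pieces, we see that a bridge stays within $\delta$ of the straight line joining its endpoints with probability at least
$$\exp\Big(-C\Big(1+\frac{t-s}{\delta^2}+\frac{(x-y)^2}{t-s}\Big)\Big).\tag{2.4}$$
Taking $z$ piecewise linear shows that a bridge has full support among continuous paths with its endpoints.

### 2.2 Total positivity

Let $\mathcal C_n=\{x_1>\dots>x_n\}$ be the Weyl chamber. Inequalities between vectors are coordinatewise, and inequalities between paths hold at all times. For $x,y\in\mathcal C_n$, let $X_i$ be independent bridges from $(s,x_i)$ to $(t,y_i)$. The Karlin–McGregor formula [KM] reads
$$D_{s,t}(x,y):=\det\big[p_{s,t}(x_i,y_j)\big]=\mathbb P(X_1>\dots>X_n)\prod_ip_{s,t}(x_i,y_i).\tag{2.5}$$
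Its proof exchanges two paths at their first meeting and does not use homogeneity in time. By full support, $D_{s,t}>0$.

Let $f$ be identically $-\infty$, or continuous with $f(s)<x_n$ and $f(t)<y_n$. We write $\mathbb P_{x,y,f}$ for the law of the bridges conditioned on $X_1>\dots>X_n>f$, and call $f$ the floor.

**Lemma 2.3 (Monotonicity).** For every closed interval $\mathcal T\subset[s,t]$, possibly a point, the law of $\sup_{\mathcal T}X_1$ under $\mathbb P_{x,y,f}$ is stochastically nondecreasing in $(x,y,f)$. Moreover, if $x\le x'$ and $y\le y'$, then
$$D_{s,t}(x',y)\,D_{s,t}(x,y')\le D_{s,t}(x,y)\,D_{s,t}(x',y').\tag{2.6}$$

*Proof.* We use the four functions theorem [KR, Theorem 2.1]: if nonnegative measurable functions on $\mathbb R^d$ satisfy $F_1(z)F_2(z')\le F_3(z\wedge z')F_4(z\vee z')$, then $\int F_1\int F_2\le\int F_3\int F_4$.

Fix $\delta>0$ and a finite grid of times. Let $F_{x,y,f}$ be the product of the kernels along the $n$ discretized paths, times the indicator that $z_i\ge z_{i+1}+\delta$ and $z_n\ge f+\delta$ on the grid. Since the $2\times2$ minors of $p$ are nonnegative, any two sets of data satisfy
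$$F_{x,y,f}(z)\,F_{x',y',f'}(z')\le F_{x\wedge x',y\wedge y',f\wedge f'}(z\wedge z')\,F_{x\vee x',y\vee y',f\vee f'}(z\vee z').$$
For ordered data, with functions $F$ and $F'$, apply the theorem to $gF,F',F,gF'$. Here $g$ is the indicator that the top path exceeds a given level at one of finitely many grid times in $\mathcal T$. For (2.6), apply it to the data $(x',y,-\infty)$ and $(x,y',-\infty)$. In both cases, refine the grid and then let $\delta\downarrow0$. In the first case, finally let the times in $g$ become dense in $\mathcal T$. ∎

For $\xi,\eta\in\mathcal C_N$, the *ensemble* from $\xi$ to $\eta$ is the system $L_1>\dots>L_N$ on $[0,1]$ with law $\mathbb P_{\xi,\eta,-\infty}$. We set $L_i\equiv-\infty$ for $i>N$. It has the *resampling property*: given everything else, the top $n$ paths on $[s,t]$ have law $\mathbb P_{x,y,f}$, where $x,y$ are their positions at $s,t$ and $f=L_{n+1}$.

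## 3 Main results

### 3.1 Rigidity of a single transition kernel

Write $S=(0,1)\times\mathbb R$.

**Theorem 3.1.** Let $p,\tilde p$ be Aronson kernels, and let $I=(-\infty,b)$ with $-\infty<b\le+\infty$. Suppose that $p_{0,1}=\tilde p_{0,1}$ on $I\times I$. Then there exist

- an increasing homeomorphism $\varphi$ of $[0,1]$,
- increasing $C^1$ diffeomorphisms $\psi_t$ of $\mathbb R$ such that $(t,z)\mapsto(\varphi(t),\psi_t(z))$ is a homeomorphism of $S$,
- a continuous function $g>0$ on $S$,

such that, for $0<s<t<1$ and all $z,z'\in\mathbb R$,
$$p_{s,t}(z,z')=\frac{g(s,z)}{g(t,z')}\;\tilde p_{\varphi(s),\varphi(t)}\big(\psi_s(z),\psi_t(z')\big)\,\psi_t'(z').\tag{3.1}$$
The identity also holds for $s=0$, $z\in I$, and for $t=1$, $z'\in I$, with $\psi=\mathrm{id}$ and $g=1$ at these two times.

*Proof.* See Subsection 6.1. ∎

If $I=\mathbb R$ and both kernels are Markov, integrating (3.1) at $t=1$ gives $g\equiv1$. The two diffusions then satisfy $(\tilde X_{\varphi(t)})_t\overset{\mathcal L}{=}(\psi_t(X_t))_t$ from every starting point.

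**Theorem 3.2.** Let $a,\tilde a$ be measurable, bounded above and away from zero. Then $U_a=U_{\tilde a}$ if and only if
$$a(t,x)=\varphi'(t)\,\tilde a(\varphi(t),x)\quad\text{a.e.}$$
for an increasing bi-Lipschitz bijection $\varphi$ of $[0,1]$.

**Corollary 3.3.** Let $\sigma,\tilde\sigma$ be measurable, bounded above and away from zero. Suppose that the weak solutions of $dX=\sigma(t,X)\,dB$ and $d\tilde X=\tilde\sigma(t,\tilde X)\,dB$ started from $x$ have the same law at time $1$, for every $x$. Then $\sigma^2(t,x)=\varphi'(t)\tilde\sigma^2(\varphi(t),x)$ a.e., for an increasing bi-Lipschitz bijection $\varphi$ of $[0,1]$.

*Proof.* Both statements are proved in Subsection 6.2. ∎

**Remark 3.4.** Theorem 3.2 fails for matrix coefficients in higher dimension. The coefficient equal to $\mathrm{diag}(1,2)$ before time $1/2$ and to $\mathrm{diag}(2,1)$ afterwards has the same initial-to-final map as $\frac32\mathrm{Id}$.

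### 3.2 Intermediate times as limits of minors

Put $K=p_{0,1}$ and $D=D_{0,1}$. Let $X$ be a bridge from $(0,x)$ to $(1,y)$, independent of the ensemble from $\xi$ to $\eta$. By (2.5),
$$H^{\xi,\eta}(x,y):=\mathbb P(X>L_1)=\mathbf 1_{\{x>\xi_1,\ y>\eta_1\}}\frac{D\big((x,\xi),(y,\eta)\big)}{K(x,y)\,D(\xi,\eta)}.\tag{3.2}$$
This function depends only on $K$. The functions we want to recover are
$$H_v(x,y):=\mathbb P\big(X(t)>w\big),\qquad v=(t,w)\in\Sigma:=[0,1]\times[-\infty,+\infty].$$

We work in $\mathcal H=L^1(\gamma)$, where $\gamma$ is the standard Gaussian measure on $\mathbb R^2$. For functions with values in $[0,1]$, convergence in $\mathcal H$ is local convergence in measure. When $(x,y)$ has law $\gamma$, no $X(t)$ has an atom. Hence $v\mapsto H_v$ is continuous, and its image $\mathcal K$ is compact.

**Theorem 3.5.** Consider the sequences $H^{\xi^k,\eta^k}$ with $\xi_1^k\to-\infty$ and $\eta^k_1\to-\infty$, the number of paths being arbitrary. Each of them has a convergent subsequence, and the set of all their limits is exactly $\mathcal K$.

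*Proof.* See Section 5. ∎

### 3.3 Plan of the paper and strategy

- Section 4 shows that a top path coming from $-\infty$, if it stays bounded above, is at bounded height only during a very short time. It therefore acts as a slit $\{t\}\times(-\infty,w]$, whose tip may be random.
- Section 5 shows that the tip is deterministic, using an inequality for $2\times2$ minors. A degree argument then moves it to any prescribed point.
- Section 6 recovers the kernels and the coefficients from $\mathcal K$.

## 4 Properties of non-intersecting bridges

Call a sequence $(\xi^k,\eta^k)$ *admissible* if the top coordinate of one of the two vectors tends to $-\infty$, while the other vector either does the same or has all its coordinates in a fixed bounded interval. Define
$$E(r,\varepsilon)=\big\{L_1\le r\text{ on }[0,1],\ \ \operatorname{diam}\{t:L_1(t)\ge-r\}>\varepsilon\big\}.$$

**Proposition 4.1.** Along an admissible sequence, $\mathbb P(E(r,\varepsilon))\to0$ for all $r,\varepsilon>0$.

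The proof combines two estimates. A top path that rises quickly and then stops must have many paths just below it. Many paths present at two distant times must push the top path up in between.

### 4.1 A fast rise requires many paths

**Lemma 4.2.** There is $\theta=\theta(\Lambda)\in(0,1/2)$ such that, for every ensemble, every $r\ge1$ and every $[s,s+\lambda]\subset[0,1]$, with $n=\lceil r^2/\lambda\rceil$,
$$\mathbb P\Big(L_1(s)\le-r,\ \ L_1(s+\lambda)\le r,\ \sup_{[s,s+\lambda]}L_{n+1}\le-r,\ \sup_{[s,s+\theta\lambda]}L_1\ge-\frac r2\Big)\le Ce^{-r^2}.$$

*Proof.* Let $\delta=r/(8n)$. For $1\le i\le2n$, let $Y_i$ be independent bridges on $[s,s+\lambda]$ from $-r+i\delta$ to $r+i\delta$. Set $G_k=\{Y_k>\dots>Y_1>-r\}$ and $Z_k=\mathbb P(G_k)$.

Since $n\le2r^2/\lambda$, tubes of radius $\delta/3$ in (2.4) give $Z_{2n}\ge e^{-Cnr^2/\lambda}$. Hence some $k\in(n,2n]$ satisfies $Z_k/Z_{k-1}\ge e^{-Cr^2/\lambda}$.

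Let $B=\{\sup_{[s,s+\theta\lambda]}Y_k\ge-r/2\}$. This event is independent of $G_{k-1}$, and $Y_k$ starts at or below $-3r/4$. By (2.3),
$$\mathbb P(B\mid G_k)\le\mathbb P(B)\frac{Z_{k-1}}{Z_k}\le C\exp\Big(\Big(C-\frac c\theta\Big)\frac{r^2}\lambda\Big)\le Ce^{-r^2}$$
if $\theta$ is small.

Now resample the top $n'=\min(n,N)$ paths of the ensemble on $[s,s+\lambda]$. Under the first three conditions of the statement, their endpoints and floor lie below those of $Y_k,\dots,Y_{k-n'+1}$, given $G_k$ and the lower $Y_i$. Lemma 2.3 concludes the proof. ∎

### 4.2 Many paths spread upwards

For Brownian bridges, the next lemma reflects the size of the largest GUE eigenvalue. In a rough medium we must exclude that all the paths make room for each other by moving downwards.

**Lemma 4.3.** There are $\kappa>0$ and an integer $q$, depending only on $\Lambda$, with the following property. Let $m$ be a positive multiple of $q$ and $\rho=\kappa\sqrt{m(t-s)}$. If $x,y\in\mathcal C_m$ and $x_m,y_m\ge-\rho$, then for every floor $f$,
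$$\mathbb P_{x,y,f}\big(X_1\le\rho\text{ on }[s,t]\big)\le e^{-m^2}.$$

*Proof.* Translate time so that the interval is $[0,T]$. We will choose a multiple $q$ of $4$ and an integer $\ell\ge2$; the constants below do not depend on them. Write
$$m=qk,\qquad u_0=2^{-\ell-1}T,\qquad\rho=\sqrt{mu_0},$$
so that $\kappa=2^{-(\ell+1)/2}$. Let $Y_i$, $1\le i\le m$, be independent bridges starting and ending at $b_i=-\rho-i\rho/m$. Put
$$W_j=\mathbb P(Y_1>\dots>Y_j),\qquad V_j=\mathbb P(\rho\ge Y_1>\dots>Y_j),\qquad V_0=1.$$
By resampling and Lemma 2.3, it suffices to find one $j\in[1,m]$ with $V_j\le e^{-m^2}W_j$. We do so by trading the $k$ lowest paths for $k$ paths above $\rho$.

*Step 1: the cost of non-intersection.* We claim that
$$W_m\le\exp(-c\ell m^2+Cm^2).\tag{4.1}$$
By (2.2), we may replace the $Y_i$ on $[0,T/2]$ by free processes, losing a factor $C^m$. Let $M=m\ell/2$, $u_n=u_0(1+1/m)^n$ and $h_n=u_{n+1}-u_n=u_n/m$. Then $u_M\le T/2$. Set
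$$R_{i,n}=\frac{|Y_i(u_n)|}{m\sqrt{h_n}},\qquad\zeta_{i,n}=\frac{|Y_i(u_{n+1})-Y_i(u_n)|}{\sqrt{h_n}}.$$
We have $R_{i,0}\le2$ and $R_{i,n+1}\le(1-\frac1{4m})(R_{i,n}+\zeta_{i,n}/m)$. Therefore
$$\sum_{n<M}R_{i,n}\le8m+4\sum_{n<M}\zeta_{i,n}.$$
Each $e^{\zeta_{i,n}}$ has conditional expectation at most $C$ given the past. As $M\ge m$, Markov's inequality gives a constant $C_0$ such that $\sum_i\sum_{n<M}R_{i,n}\le C_0mM/4$ outside an event of probability at most $e^{-mM}$.

Call $n<M$ *crowded* if $R_{i,n}\le C_0$ for at least $m/2$ indices $i$. The last bound forces at least $M/2$ crowded steps. At a crowded step, cut $[-C_0m\sqrt{h_n},C_0m\sqrt{h_n}]$ into $m/4$ cells of length $8C_0\sqrt{h_n}$. There are at least $m/8$ disjoint pairs of paths sharing a cell. By the Gaussian lower bound, each pair has reversed its order at time $u_{n+1}$ with conditional probability at least $c$, independently of the others.

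Thus the order survives a crowded step with conditional probability at most $e^{-cm}$. It survives $M/2$ such steps with probability at most $e^{-cmM/2}$. This proves (4.1).

Since $V_m\le W_m$ and $V_0=1$, we can fix $j\in\{k,2k,\dots,qk\}$ such that
$$V_j\le V_{j-k}\exp(-c\ell m^2/q+Cm^2).\tag{4.2}$$

*Step 2: adding $k$ paths above $\rho$.* Define
$$d(u)=\sqrt{\max\big(u_0,\min(u,T-u)\big)/k},\qquad z_i=\rho+i\,d\quad(1\le i\le k).$$
Take the intervals $[0,u_0]$ and $[2^nu_0,2^{n+1}u_0]$, $0\le n<\ell$, together with their mirror images in $T/2$. Cut each into $\lceil9A^2\rceil k$ equal pieces. On a piece of length $h$ we have $A\sqrt h\le d/3$. Since $|d'|\le1/(2kd)$, the oscillation of $z_i$ on the piece is at most $\sqrt h$.

By Lemma 2.2, $k$ independent bridges follow the curves $z_i$ to within $d/3$ with probability at least $e^{-C\ell k^2}$. They are then ordered and above $\rho$. They are also below $3\rho$ at times $u_0$ and $T-u_0$, because $k\,d(u_0)\le\rho$.

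Let $b=(b_1,\dots,b_j)$ and $b'=(z_k(0),\dots,z_1(0),b_1,\dots,b_{j-k})$, so that $b\le b'$. Let $W'$ be the probability that $j$ independent bridges from $b'$ to $b'$ are ordered, and at most $3\rho$ at times $u_0$ and $T-u_0$. We have shown that
$$W'\ge e^{-C\ell k^2}V_{j-k}.\tag{4.3}$$

*Step 3: moving the endpoints back.* By (2.5),
$$W'\prod_ip_{0,T}(b'_i,b'_i)=\iint D_{0,u_0}(b',w)\,D_{u_0,T-u_0}(w,w')\,D_{T-u_0,T}(w',b')\,dw\,dw',$$
where $w,w'\in\mathcal C_j$ have coordinates at most $3\rho$. Such a $w$ lies below the vector $w^*=b+5\rho$. So (2.6) gives
$$\frac{D_{0,u_0}(b',w)}{D_{0,u_0}(b,w)}\le\frac{D_{0,u_0}(b',w^*)}{D_{0,u_0}(b,w^*)}\le e^{Cm^2}.$$
For the last inequality, the numerator is at most $\Lambda^ju_0^{-j/2}$ by (2.5). The denominator is at least $u_0^{-j/2}e^{-Cm^2}$, by (2.5), (2.1) and (2.4) with radius $\rho/(3m)$, since $\rho^2/u_0=m$.

The same bound holds at the other end, and $p_{0,T}(b_i,b_i)\le\Lambda^2p_{0,T}(b_i',b_i')$. Hence $W'\le e^{Cm^2}W_j$. With (4.2) and (4.3), this gives
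$$V_j\le W_j\exp\Big(m^2\Big(-\frac{c\ell}q+\frac{C\ell}{q^2}+C\Big)\Big).$$
Choose $q\ge2C/c$, and then $\ell$ so large that the inner bracket is at most $-1$. ∎

**Corollary 4.4.** If $m$ is a positive multiple of $q$ and $0<r\le\kappa\sqrt{m\varepsilon}$, then every ensemble satisfies
$$\mathbb P\big(L_1\le r\text{ on }[0,1],\ \ L_m>-r\text{ at two times more than }\varepsilon\text{ apart}\big)\le e^{-m^2}.$$

*Proof.* Fix a finite grid. The event that $s$ and $t$ are the first and last grid times with $L_m>-r$ depends only on the paths outside $(s,t)$. These events are disjoint. On each one with $t-s>\varepsilon$, resample the top $m$ paths and apply Lemma 4.3. Then sum and refine the grid. ∎

### 4.3 Proof of Proposition 4.1

By time reversal, assume $\eta_1^k\to-\infty$. Passing to subsequences, assume that the number $N_k$ of paths is constant or tends to infinity. The events $E(r,\varepsilon)$ increase with $r$. It is therefore enough to prove that, for all large $r$,
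$$\limsup_k\mathbb P(E(r,\varepsilon))\le C(\Lambda,\varepsilon)e^{-r^2}.$$

Fix $0<\lambda\le\min(\varepsilon/4,\ \kappa^2\varepsilon/4,\ 1/q)$ and an integer $J\ge2/(\theta\lambda)$. For $0\le j\le J$, let $r_j=2^jr$ and $n_j=\lceil r_j^2/\lambda\rceil$. Let $m_j$ be the largest multiple of $q$ not exceeding $n_j$. Then $m_j\ge n_j/2$, so $r_j\le\kappa\sqrt{m_j\varepsilon/2}$.

For each $j$, discard the following events:

- those of Lemma 4.2 with parameters $r_j$, $\lambda$ and $s\in J^{-1}\mathbb Z\cap[0,1-\lambda]$;
- their time reversals;
- that of Corollary 4.4 with parameters $m_j$, $r_j$, $\varepsilon/2$.

Their total probability is at most $C(\Lambda,\varepsilon)e^{-r^2}$. We show that for large $k$ nothing remains of $E(r,\varepsilon)$.

Take a remaining outcome. Let $s_j$ and $t_j$ be the first and last times at which $L_1\ge-r_j$. The intervals $[s_j,t_j]\subset[0,1]$ increase with $j$, and $t_0-s_0>\varepsilon$. Hence some $j\ge1$ satisfies both $s_{j-1}-s_j\le1/J$ and $t_j-t_{j-1}\le1/J$.

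Let $t$ be the smallest point of $J^{-1}\mathbb Z$ with $t\ge t_j$. For large $k$ we have $\eta^k_1<-r_J$, so $L_1(t)\le-r_j$. Also $t_{j-1}\in[t-\theta\lambda,t]$ and $L_1(t_{j-1})\ge-r_j/2$, while $L_1(t-\lambda)\le r_j$. As the reversed event of Lemma 4.2 was discarded,
$$L_{n_j+1}(t')>-r_j\quad\text{for some }t'\ge t_0-\lambda.$$
If $N_k$ is constant, this is impossible once $r^2\ge N_k$.

If $N_k\to\infty$, we also find $s'\le s_0+\lambda$ with $L_{n_j+1}(s')>-r_j$. When $\xi_1^k\to-\infty$, this is the same argument at the other end. When the $\xi^k$ are bounded, $s'=0$ works as soon as all their coordinates exceed $-r$ and $N_k>n_J$.

Now $t'-s'>\varepsilon/2$ and $L_{m_j}\ge L_{n_j+1}$. So the outcome lies in the discarded event of Corollary 4.4, a contradiction. ∎

## 5 Asymptotics

### 5.1 The tip of the slit is deterministic

For a function $H$ on $\mathbb R^2$, and for $x_1>x_2$ and $y_1>y_2$, define
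$$Q(H)=\det\big[K(x_i,y_j)H(x_i,y_j)\big]_{i,j=1,2}.$$
This is a function of the four points and a quadratic form in $H$.

**Lemma 5.1.** Let $v=(t,w)$ and $v'=(t',w')$ be in $\Sigma$. Then $Q(H_v-H_{v'})\ge0$. It vanishes almost everywhere only if $v=v'$ or $w=w'\in\{-\infty,+\infty\}$. It is positive everywhere if $v,v'$ are distinct points of $S$.

*Proof.* Assume $t\le t'$. The kernel $K\cdot(H_v-H_{v'})$ is the composition $p_{0,t}\,M\,p_{t',1}$, where $p_{u,u}$ means the identity and
$$M(z,z')=(\mathbf 1_{z>w}-\mathbf 1_{z'>w'})\,p_{t,t'}(z,z').$$
If $t=t'$, then $M$ is multiplication by a function of constant sign, so its $2\times2$ minors are nonnegative.

If $t<t'$, take $z_1>z_2$ and $z_1'>z_2'$, and let $\alpha_i=\mathbf 1_{z_i>w}$, $\beta_i=\mathbf 1_{z'_i>w'}$. When $\alpha_1=\alpha_2$ or $\beta_1=\beta_2$, the minor of $M$ is
$$(\alpha_1-\beta_1)(\alpha_2-\beta_2)\,D_{t,t'}(z,z'),$$
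and the prefactor is $0$ or $1$. Otherwise $\alpha=\beta=(1,0)$, and the minor is $p_{t,t'}(z_1,z_2')\,p_{t,t'}(z_2,z_1')>0$.

Write $e(X)=\mathbf 1_{X(t)>w}-\mathbf 1_{X(t')>w'}$. Let $X_i$ be independent bridges from $(0,x_i)$ to $(1,y_i)$. The Cauchy–Binet formula and (2.5) give
$$Q(H_v-H_{v'})\ge K(x_1,y_1)K(x_2,y_2)\,\mathbb P\big(X_1>X_2,\ e(X_1)=e(X_2)\ne0\big).$$
Outside the listed exceptions, some continuous path passes strictly above one of $v,v'$ and strictly below the other. By full support, the probability is then positive for an open set of endpoints. If $v,v'\in S$, the endpoints can be arbitrary. ∎

In particular, the map $v\mapsto H_v$ collapses each of the two lines $w=\pm\infty$ to a point and is otherwise injective.

**Proposition 5.2.** Every admissible sequence has a subsequence along which $H^{\xi^k,\eta^k}$ converges to some $H_{(t,w)}$. One can take $t=0$ if the $\xi^k$ are bounded, and $t=1$ if the $\eta^k$ are bounded.

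*Proof.* Let $w_k$ be the maximum of $L_1$ and $\tau_k$ the first time it is attained. Along a subsequence, the law of $(\tau_k,w_k)$ converges to a probability measure $\nu$ on $\Sigma$.

Fix a continuous path $X$ with modulus of continuity $\omega$, and take $r>\sup|X|$. Suppose that $X(\tau_k)>w_k+\omega(\varepsilon)$ and that $X(u)\le L_1(u)$ for some $u$. Then $|u-\tau_k|>\varepsilon$, so $E(r,\varepsilon)$ occurs. Hence
$$\mathbb P\big(X(\tau_k)>w_k+\omega(\varepsilon)\big)-\mathbb P(E(r,\varepsilon))\le\mathbb P(X>L_1)\le\mathbb P\big(X(\tau_k)>w_k\big).$$
By Proposition 4.1,
$$\mathbb P(X>L_1)\to\nu\{(t,w):X(t)>w\}\tag{5.1}$$
whenever the graph of $X$ is $\nu$-null. By Fubini's theorem, this holds for almost every bridge with endpoints of law $\gamma$. Thus $H^{\xi^k,\eta^k}\to\bar H:=\int H_v\,\nu(dv)$ almost everywhere.

We now probe with two bridges. We have
$$Q(H^{\xi,\eta})=K(x_1,y_1)K(x_2,y_2)\,\mathbb P(X_1>X_2>L_1).\tag{5.2}$$
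Indeed, on $\{x>\xi_1,\ y>\eta_1\}$, the kernel $KH^{\xi,\eta}$ is the Schur complement of the block $[K(\xi_i,\eta_j)]$. Its $2\times2$ minor equals $D((x_1,x_2,\xi),(y_1,y_2,\eta))/D(\xi,\eta)$, and (2.5) applies. If $x_2\le\xi_1$ or $y_2\le\eta_1$, both sides of (5.2) vanish. Similarly, Cauchy–Binet gives
$$Q(H_{(t,w)})=K(x_1,y_1)K(x_2,y_2)\,\mathbb P\big(X_1>X_2,\ X_2(t)>w\big).$$

Applying (5.1) to $X_2$ in (5.2), we obtain $Q(\bar H)=\int Q(H_v)\,\nu(dv)$ almost everywhere. Since $Q$ is quadratic, this means
$$\iint Q(H_v-H_{v'})\,\nu(dv)\,\nu(dv')=0\quad\text{a.e.}$$
By Lemma 5.1, $H_v=H_{v'}$ for almost every pair $(v,v')$. So $\bar H=H_v$ for $\nu$-almost every $v$.

If the $\xi^k$ are bounded, then $L_1(0)\ge-r$ for large $r$, and Proposition 4.1 gives $\mathbb P(w_k\le r,\ \tau_k>\varepsilon)\to0$. Hence $\nu$ is carried by $\{t=0\}\cup\{w=+\infty\}$. As $H_{(t,+\infty)}=H_{(0,+\infty)}$, we can take $t=0$. The other case is symmetric. ∎

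### 5.2 Reaching a prescribed point

*Proof of Theorem 3.5.* Proposition 5.2 gives convergent subsequences and shows that all limits lie in $\mathcal K$. The set of limits is closed. It remains to reach $H_{v_0}$ for a given $v_0=(t_0,w_0)\in S$.

By Lemma 5.1, the formula
$$F(H_{(t,w)})=\Big(\frac{t-t_0}{1+w^2},\ \arctan w-\arctan w_0\Big)$$
defines a continuous map $\mathcal K\to\mathbb R^2$ whose only zero is $H_{v_0}$. Extend it continuously to $\mathcal H$ by Tietze's theorem.

For $N\ge1$, let $H^{N,\alpha,\beta}$ be the function (3.2) with endpoints
$$\xi_i=\alpha-1+1/i,\qquad\eta_i=\beta-1+1/i,\qquad1\le i\le N,$$
and let $H^{0,\alpha,\beta}=1=H_{(0,-\infty)}$. These functions depend continuously on $(\alpha,\beta)$. Put $G(N,\alpha,\beta)=F(H^{N,\alpha,\beta})$, and interpolate $G=(G_1,G_2)$ linearly in $N$. Fix $\varepsilon>0$. We make three successive choices.

**(i)** *There is $R\ge1/\varepsilon$ such that $|G(N+1,\alpha,\beta)-G(N,\alpha,\beta)|\le\varepsilon$ for all integers $N\ge0$ and all $\alpha,\beta\le-R$.*

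On $\{x>\alpha,\ y>\beta\}$, the kernels $KH^{N,\alpha,\beta}$ and $KH^{N+1,\alpha,\beta}$ are successive Schur complements, so their difference has rank at most one. Along any sequence with $\alpha,\beta\to-\infty$, extract limits $H_v$ and $H_{v'}$ of the two functions. Then $Q(H_v-H_{v'})=0$ almost everywhere, and $H_v=H_{v'}$ by Lemma 5.1.

**(ii)** *There is $R'>R$ such that $G_1(N,-R,-R')\le\varepsilon$ and $G_1(N,-R',-R)\ge-\varepsilon$ for all $N$.*

This follows from the last assertion of Proposition 5.2, as $R'\to\infty$ with $R$ fixed.

**(iii)** Let $u\mapsto(\alpha_u,\beta_u)$, $u\in[-1,1]$, be the segment from $(-R,-R')$ to $(-R',-R)$. *There is an integer $N^*$ such that $G_2(N^*,\alpha_u,\beta_u)>0$ for all $u$.*

Here the endpoints are bounded. By Corollary 4.4, $\max L_1\to+\infty$ in probability as $N\to\infty$, uniformly in $u$. So $H^{N,\alpha_u,\beta_u}\to0=H_{(0,+\infty)}$.

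We also have $G_2<0$ at $N=0$. On the rectangle $[-1,1]\times[0,N^*]$, consider
$$(u,N)\mapsto\big(G_1(N,\alpha_u,\beta_u)+\varepsilon u,\ \ G_2(N,\alpha_u,\beta_u)\big).$$
Each component is nonpositive on one side of the rectangle and nonnegative on the opposite side. By the Poincaré–Miranda theorem, this map has a zero. Rounding $N$ up and using (i), we obtain an integer $N\ge1$ and $\alpha,\beta\le-1/\varepsilon$ with $|F(H^{N,\alpha,\beta})|\le2\varepsilon$.

As $\varepsilon\to0$, a subsequence of these functions converges to a zero of $F$ in $\mathcal K$. That zero is $H_{v_0}$. ∎

## 6 Identification of the diffusion

### 6.1 Coordinates and gauge

The order of times can be read from the functions $H_v$.

**Lemma 6.1.** Let $v=(t,w)$ and $v'=(t',w')$ be in $S$, with $t<t'$. For fixed $y$, we have $H_v(x,y)<H_{v'}(x,y)$ for all sufficiently negative $x$. For fixed $x$, the opposite inequality holds for all sufficiently negative $y$.

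*Proof.* By time reversal, it suffices to prove the first claim. Constants may depend on $v,v',y$.

First,
$$\sup_{z'\le w'+1}\mathbb P\big(X(t)>w\mid X(t')=z'\big)\to0\qquad(x\to-\infty).\tag{6.1}$$
By Lemma 2.3 we may take $z'=w'+1$, and the maximum of this bridge on $[0,t']$ is tight from above as $x\to-\infty$. Proposition 4.1, applied to a single path on $[0,t']$, then gives (6.1).

For $x\le0$, the ratio $p_{0,t}(x,z)/p_{0,t}(0,z)$ is nonincreasing in $z$. Therefore
$$\int_w^\infty p_{0,t}(x,z)\,dz\le C\int_w^{w+1}p_{0,t}(x,z)\,dz.$$
The kernel $p_{t,1}$ is bounded above, and $p_{t,t'}$ and $p_{t',1}$ are bounded below on compact sets. It follows that
$$H_v(x,y)\le C\,\mathbb P\big(w<X(t)<w+1,\ \ w'<X(t')<w'+1\big).$$
By (6.1), the right side is $o(H_{v'}(x,y))$. ∎

*Proof of Theorem 3.1.* For endpoints in $I$, the functions (3.2) built from $p$ and from $\tilde p$ agree on $I\times I$. By Theorem 3.5, the sets $\mathcal K$ and $\tilde{\mathcal K}$ therefore have the same restrictions to $I\times I$.

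For $v\in S$, the function $H_v$ is continuous with values in $(0,1)$. For $v\notin S$ it takes only the values $0$ and $1$. By Lemma 5.1, the restriction of $H_v$ to $I\times I$ determines $v\in S$. Since $\Sigma$ is compact, we obtain a homeomorphism $\Phi$ of $S$ such that
$$H_v=\tilde H_{\Phi(v)}\quad\text{on }I\times I.$$

For two points at the same time, $H_v-H_{v'}$ has the constant sign of $w'-w$. For points at different times it takes both signs on $I\times I$, and Lemma 6.1 identifies the earlier one. Hence $\Phi(t,w)=(\varphi(t),\psi_t(w))$, with $\varphi$ and $\psi_t$ increasing homeomorphisms. For $x,y\in I$,
$$\int_w^\infty p_{0,t}(x,z)\,p_{t,1}(z,y)\,dz=\int_{\psi_t(w)}^\infty\tilde p_{0,\varphi(t)}(x,z)\,\tilde p_{\varphi(t),1}(z,y)\,dz.$$
The integrands are positive and continuous, so $\psi_t$ is a $C^1$ diffeomorphism. Differentiate in $w$ and separate the variables $x$ and $y$. This gives a continuous $g>0$ with
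$$p_{t,1}(w,y)=g(t,w)\,\tilde p_{\varphi(t),1}(\psi_t(w),y),\qquad p_{0,t}(x,w)=\frac{\psi_t'(w)}{g(t,w)}\,\tilde p_{0,\varphi(t)}(x,\psi_t(w)).\tag{6.2}$$
These are the boundary cases of (3.1).

Now fix $t\in(0,1)$, and consider $p$ on $[0,t]$ and $\tilde p$ on $[0,\varphi(t)]$. By (6.2), their end-to-end kernels agree on $I\times\mathbb R$, up to the diffeomorphism $\psi_t$ and a factor depending only on the second variable. Such a factor cancels in (3.2).

Apply Theorem 3.5 on these two time intervals. For every $(s,w)$ with $0<s<t$, we get a point $(\tilde s,\tilde w)\in(0,\varphi(t))\times\mathbb R$ such that, for $x\in I$ and $z'\in\mathbb R$,
$$\int_w^\infty p_{0,s}(x,z)\,p_{s,t}(z,z')\,dz=\frac{\psi_t'(z')}{g(t,z')}\int_{\tilde w}^\infty\tilde p_{0,\tilde s}(x,z)\,\tilde p_{\tilde s,\varphi(t)}(z,\psi_t(z'))\,dz.\tag{6.3}$$
Multiply by $p_{t,1}(z',y)$, use (6.2), and integrate in $z'$. The result is $H_{(s,w)}=\tilde H_{(\tilde s,\tilde w)}$ on $I\times I$, so $(\tilde s,\tilde w)=\Phi(s,w)$. Finally, differentiate (6.3) in $w$ and divide by the second identity of (6.2) at time $s$. This is (3.1). ∎

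### 6.2 Measurable coefficients

*Proof of Theorem 3.2.* The "if" part is a change of variable. Suppose that $U_a=U_{\tilde a}$, and apply Theorem 3.1 to the two fundamental solutions with $I=\mathbb R$. Integrating (6.2) in $y$ and in $x$ gives $g=1$ and $\psi_t'=1$. Thus $\psi_t(z)=z+\beta(t)$ for some function $\beta$.

*The translation vanishes.* Let $u(t,z)=\int_{-\infty}^0p_{0,t}(x,z)\,dx$. For $|z|$ of order $R$, the function $u-\mathbf 1_{z<0}$ is a solution with zero initial data and size $O(e^{-cR^2})$. Test (1.1) against a cutoff at scale $R$ and bound the flux by Caccioppoli's inequality. As $R\to\infty$, we get
$$\int\big(u(t,z)-\mathbf 1_{z<0}\big)\,dz=0.$$
The same holds for the function $\tilde u$ built from $\tilde p$. Since $u(t,z)=\tilde u(\varphi(t),z+\beta(t))$, this forces $\beta=0$.

Hence $p_{s,t}=\tilde p_{\varphi(s),\varphi(t)}$. The bounds (2.1) on the diagonal show that $\varphi$ is bi-Lipschitz. So $p$ is the fundamental solution both for $a$ and for $a^*(t,x)=\varphi'(t)\tilde a(\varphi(t),x)$.

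*The coefficients agree.* Let $Z=\{a\ne a^*\}$. Let $u$ now denote the solution starting at a time $s$ from the indicator of a bounded interval. It solves both equations, so $(a-a^*)\partial_xu$ does not depend on $x$. Being square integrable, this function is zero. Thus $\partial_xu=0$ almost everywhere on $Z\cap\{t>s\}$.

Suppose that $Z$ has positive measure. Let $(t_0,x_0)\in S$ be a density point of $Z$ for parabolic rectangles. Take $s=t_0-\rho^2$ and the interval $[x_0-B\rho,x_0+B\rho]$. If the constant $B$ is large, the Gaussian bound and the unit mass give
$$u(t,x_0)\ge\tfrac23,\qquad u(t,x_0+2B\rho)\le\tfrac13\qquad(s<t<s+2\rho^2).$$
The energy inequality gives $\iint|\partial_xu|^2=O(\rho)$. On the rectangle $P=(s,s+2\rho^2)\times(x_0,x_0+2B\rho)$, the Cauchy–Schwarz inequality yields
$$\tfrac23\rho^2\le\iint_P|\partial_xu|\le|P\setminus Z|^{1/2}\,O(\rho^{1/2})=o(\rho^2)$$
as $\rho\to0$. This is a contradiction, so $a=a^*$ almost everywhere. ∎

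*Proof of Corollary 3.3.* Weak solutions exist and are unique in law in dimension one [SV, Exercise 7.3.3]. Put $a(t,x)=\frac12\sigma^2(1-t,x)$, and define $\tilde a$ likewise.

For $f\in C_c^\infty(\mathbb R)$, the problem $\partial_tu=a\,\partial_x^2u$, $u(0)=f$, has a solution in $W^{1,2}_2$. This follows by the method of continuity from the identity $\frac12\frac d{dt}\|\partial_xu\|_2^2=-\int a\,(\partial_x^2u)^2$. In dimension one, Itô's formula holds for $W^{1,2}_2$ functions of a uniformly nondegenerate diffusion [Kr, Section 2.10]. Hence $u(1,x)=\mathbb E_xf(X_1)$.

The derivative $\partial_xu$ is the energy solution of (1.1) with initial value $f'$. So $U_af'=\partial_x\mathbb E_xf(X_1)=U_{\tilde a}f'$. The functions $f'$ are dense in $L^2(\mathbb R)$, whence $U_a=U_{\tilde a}$. Apply Theorem 3.2 and reverse time. ∎
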